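# What two-stage least squares with covariates can identify

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-stage least squares (2SLS) with covariates has a causal interpretation under arbitrary outcome models only if the instrument propensity score is restricted. Existing work takes the specification as given and derives the restriction. We determine what *any* specification can achieve, allowing every estimand that depends on the outcome through finitely many prespecified moments. We have three main findings. First, whenever such an estimand recovers the local average treatment effect (LATE), the log-odds of the score must equal one of finitely many fixed functions plus stratum effects. We give sharp bounds on the numbers of functions and strata, and prove a converse. Second, an analytic weighting of the LATE can be recovered throughout some propensity score model with a free slope if and only if the weight solves an explicit polynomial identity. The effect on the treated and the overlap-weighted effect qualify, but the LATE does not. Third, under a logit or probit score with a continuous index, no specification recovers any nontrivial weighted complier effect, except at countably many slopes. We then quantify the failure. With a logit score in $(\log n)^\kappa$ binary covariates, $\kappa>1$, the smallest worst-case bias attainable with $n$ regressors is $n^{-1/(\kappa-1)+o(1)}$.

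## 1 Introduction

Studies with an instrumental variable (IV) usually adjust for covariates by adding regressors to 2SLS. With heterogeneous effects, the natural target is the LATE of Imbens and Angrist (1994), the average effect among compliers. If the outcome model may be wrong, the meaning of a 2SLS coefficient depends on the IV propensity score $e(x)$.

Blandhol et al. (2026) show that additive 2SLS requires a linear score. Even then it estimates a reweighted LATE (Słoczyński, 2022). Zhao, Ding and Li (2025) interact the treatment with $K$ covariates. Their regression recovers the linear projection of the effect among compliers exactly when $e(X)X$ is linear in $X$. That condition also delivers the LATE, but it forces $e$ to take at most $K$ values. Chen (2025) gives a method for computing such restrictions for a given regression. He asks whether some regression targets the average treatment effect under linear scores, and rules out those that are linear in the covariates, the treatment and their product.

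These results leave open whether better regressors would remove the difficulty. There is some reason for hope. One regression recovers the effect on the treated throughout a linear-odds model (Kline, 2011), and another recovers the overlap-weighted effect throughout a linear probability model (Angrist, 1998). We settle the question for all specifications at once.

First, we characterize the sets of scores over which one specification can identify the LATE (Theorem 1). They are the subsets of finite unions of logit models that have a known offset and stratum effects. Up to a finite list of known functions, regression identifies the LATE only by stratifying. This gives a negative answer to Chen's question for every specification.

Second, we classify the analytic weights $\omega(e)$ that escape this restriction (Theorem 2). The examples of Angrist and Kline are the simplest members of the class.

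Third, we drop the requirement of a particular target. An analytic single-index score admits a regression with a causal interpretation throughout the model if and only if its link is a rational function (Theorem 3). This excludes the logit and probit links.

Exact failure could be harmless if the bias were always small. We therefore also find the best attainable bias under a logit score (Theorem 4). It stops being negligible relative to $n^{-1/2}$ at about $(\log n)^3$ covariates.

The results concern regressors that are fixed in advance. They do not apply to methods that build weights from a fitted score, such as those of Tan (2006) and Frölich (2007). They show that some such adaptation is necessary.

**Notation.** Following Zhao, Ding and Li (2025), $\texttt{2sls}(Y\sim R\mid S)$ is the regression of $Y$ on $R$ with instruments $S$, and $+$ concatenates regressors. We work with population coefficients. A function is *linear in* a vector $B$ if its components are linear combinations of those of $B$. We write $\operatorname{logit}e=\log\{e/(1-e)\}$.

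## 2 Regression specifications and identifying assumptions

### 2.1 IV assumptions and causal estimands

We observe covariates $X\in\mathcal X$, a binary IV $Z$, a binary treatment $D=D(Z)$ and an outcome $Y=Y(D)$. The notation $Y(d)$ incorporates the exclusion restriction. Let $U$ be the compliance type, with $U=\mathrm c$ when $D(1)>D(0)$. Put
$$\tau=Y(1)-Y(0),\qquad e(X)=\mathbb P(Z=1\mid X),\qquad \pi(X)=\mathbb P(U=\mathrm c\mid X).$$

**Assumption 1.** (i) $Z$ is independent of $\{Y(0),Y(1),D(0),D(1)\}$ given $X$. (ii) $0<e(X)<1$. (iii) $D(1)\ge D(0)$ and $\pi(X)>0$. (iv) The potential outcomes have finite second moments.

We maintain Assumption 1 throughout. All covariate distributions have the same null sets as a reference probability measure $\mu$, and we identify functions that agree almost everywhere. The *design* $Q$ is the distribution of $(D,Z,X)$. It determines $e$ and $\pi$. An *outcome model* is a conditional distribution of $\{Y(0),Y(1)\}$ given $(U,X)$.

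Let $V=V(X)$ be a vector of effect modifiers with first component one and linearly independent, square-integrable components. Our main targets are
$$\tau_{\rm c}=\mathbb E(\tau\mid U=\mathrm c),\qquad \beta_{\rm c}=\{\mathbb E(VV^\top\mid U=\mathrm c)\}^{-1}\mathbb E(V\tau\mid U=\mathrm c).$$
For an integrable weight $w=w(X)$, which may depend on the design, we also consider
$$\theta_w=\mathbb E\{w\,\tau\,1(U=\mathrm c)\},\qquad \tau_w=\theta_w/\mathbb E(w\pi).$$
The weight in $\theta_w$ may change sign. We use $\tau_w$ only for $w>0$.

### 2.2 Regression specifications

**Definition 1 (Specification).** A *specification* is a fixed measurable function $\psi(y,d,z,x)\in\mathbb R^M$. An *estimand based on $\psi$* is any functional of the form
$$T\{Q,\ \mathbb E\,\psi(Y,D,Z,X)\}.$$
We say that $\psi$ *identifies* a target at $Q$ if some such estimand equals the target for every outcome model under which the expectations exist. A score is *admissible* for $\psi$ and the target if this happens at some design with that score.

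We consider only designs under which $\psi(0,D,Z,X)$ and $\psi(1,D,Z,X)$ are integrable.

The functional $T$ is unrestricted and may use the whole design. Definition 1 therefore covers ordinary least squares (OLS), 2SLS, limited-information maximum likelihood and linear GMM, with any fixed interactions, splines or other transformations. It covers ridge, lasso and canonical generalized linear models on a fixed finite dictionary. It also covers ratios of coefficients and centering at complier means.

Put $\phi(d,z,x)=\psi(1,d,z,x)-\psi(0,d,z,x)$. For $z=0,1$, define
$$\mathcal L_z=\operatorname{span}\{1,\phi_1(z,z,\cdot),\ldots,\phi_M(z,z,\cdot)\},\qquad K_z=\dim\mathcal L_z\le M+1 .$$
For the interacted 2SLS of Zhao, Ding and Li with an intercept, both spaces are the span of the covariates and $K_0=K_1=K$.

Our converse results use the following regression.

**Definition 2 (Augmented 2SLS).** Let $B=(V^\top,W^\top)^\top$ be a vector of linearly independent, square-integrable functions of $X$. For a weight $w>0$, put $\tilde W=W-\mathbb E(wWV^\top)\{\mathbb E(wVV^\top)\}^{-1}V$, and fit
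$$\texttt{2sls}(Y\sim DV+B+Z\tilde W\mid ZV+B+Z\tilde W).$$

Its coefficients are estimands based on $\psi=(YB,YZB)$. With $B=V$ it is the interacted 2SLS. With $V=w=1$ it is the "LATE specification" discussed by Zhao, Ding and Li (2025) and by Słoczyński, Sun and Uysal (2026).

**Proposition 1.**

(i) If $\psi$ identifies $\theta_w$ at $Q$, then $w/e\in\mathcal L_1$ and $w/(1-e)\in\mathcal L_0$.

(ii) If $w>0$ and both $wV/e$ and $wV/(1-e)$ are linear in $B$, then the augmented 2SLS has full rank. Its coefficient on $DV$ equals $\{\mathbb E(wVV^\top\mid U=\mathrm c)\}^{-1}\mathbb E(wV\tau\mid U=\mathrm c)$.

Proposition 1 adapts a known idea to Definition 1: a regression is robust when its regressors span the inverse probability weights (Robins et al., 2007; Kline, 2011; Chattopadhyay and Zubizarreta, 2023; Chen, 2025). Chattopadhyay and Zubizarreta note that $1/e$ and $1/(1-e)$ cannot both be linear in the raw covariates unless $e$ is constant. With general regressors they can be, since one may include these two functions themselves. The question is how many scores a single set of regressors can serve.

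## 3 Identification of $\tau_{\rm c}$ and $\beta_{\rm c}$

### 3.1 A necessary and sufficient condition

**Theorem 1.** Fix a specification $\psi$, and let
$$N=\binom{K_0+K_1-2}{K_0-1}.$$

(i) There are a partition of $\mathcal X$ into at most $N$ strata $S_j$ and at most $N$ offset functions $g_k$ with the following property. Every score admissible for $\tau_{\rm c}$ or for $\beta_{\rm c}$ satisfies
$$\operatorname{logit}e(x)=g_k(x)+\sum_j\alpha_j\,1(x\in S_j) \tag{1}$$
for some $k$ and some constants $\alpha_j$.

(ii) Conversely, take any finite partition and finitely many bounded offsets. A single augmented 2SLS identifies $\beta_{\rm c}$, and hence $\tau_{\rm c}$, at every design whose score satisfies (1).

(iii) For all $K_0$ and $K_1$, neither bound in (i) can be lowered.

The strata and offsets depend only on the specification and $\mu$. The theorem assumes nothing about the covariate space or the smoothness of the regressors or scores. Part (i) holds even if identification is required only for binary outcomes.

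Two devices are known to make regression identify an average effect. One is to saturate a categorical variable. The other is to use the inverse of a known score as a regressor (cf. Bang and Robins, 2005). Theorem 1 says that their finite combinations exhaust the possibilities.

*Proof sketch of Theorem 1(i).* By Proposition 1, the odds $o=e/(1-e)$ lie in $\mathcal L_0$ and $1/o$ lies in $\mathcal L_1$. In bases $a$ and $b$ of these spaces, this reads
$$\{\xi^\top a(x)\}\{\eta^\top b(x)\}=1 .$$
The equation is symmetric in the covariate point $(a,b)$ and the coefficient point $(\xi,\eta)$. We enlarge each set of points to a complex algebraic set. Bézout's theorem bounds the number of irreducible components of each by $N$. On a product of two components, $\xi^\top a$ never vanishes. A theorem of Rosenlicht then factors it into a function of the covariates times a function of the coefficients. The components on one side give the strata, and those on the other give the offsets.

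### 3.2 Continuous covariates

**Corollary 1.** Suppose $X$ has a density on a connected open set $\Omega\subset\mathbb R^p$, and fix any specification. Up to adding a constant to the log-odds, at most $N$ real-analytic scores $\Omega\to(0,1)$ are admissible for $\tau_{\rm c}$ or $\beta_{\rm c}$. In particular, at most $N$ slope vectors of the logit model are admissible, and at most $N$ nonconstant scores of the linear probability model.

A linear score makes additive 2SLS a positively weighted average of complier effects. Corollary 1 shows that no choice of regressors turns this assumption into identification of the LATE or of its linear heterogeneity. The restriction found by Zhao, Ding and Li thus has a counterpart for every regression, although their bound of $K$ values is sharper for their own specification.

## 4 Unification with the literature on weighted LATEs

### 4.1 Which weights can be recovered

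Consider weights $w=\omega(e)$, as in Li, Morgan and Zaslavsky (2018), and write $\tau_\omega$ for the resulting target.

**Definition 3 (Polynomial type).** A real-analytic function $\omega:(0,1)\to(0,\infty)$ is of *polynomial type* if there are real polynomials $q_0,q_1$, both positive on some open interval $J$, such that $G=q_0/(q_0+q_1)$ is nonconstant and
$$\omega\{G(s)\}=\frac{q_0(s)\,q_1(s)}{q_0(s)+q_1(s)}\qquad(s\in J). \tag{2}$$

Equation (2) says that $\omega(G)/G=q_1$ and $\omega(G)/(1-G)=q_0$.

**Theorem 2.** Let $\omega:(0,1)\to(0,\infty)$ be real-analytic.

(i) Suppose $\omega$ is of polynomial type and $X\in\mathbb R^p$ is bounded. Take $V=1$, and let $B$ be a basis of the polynomials in $X$ of degree at most $\max(\deg q_0,\deg q_1)$. The augmented 2SLS identifies $\tau_\omega$ at every design with $e(X)=G(\alpha+\gamma^\top X)$ and $\alpha+\gamma^\top X\in J$.

(ii) Suppose $\omega$ is not of polynomial type. For every specification, the scores admissible for $\tau_\omega$ have two properties.

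- (a) No sequence of admissible scores, each taking infinitely many values, converges in $\mu$-probability to a constant in $(0,1)$.
- (b) Let $\Omega\subset\mathcal X$ be an open subset of $\mathbb R^p$ on which $\phi$ is continuous in $x$ and $\mu$ has full support. Fix $x_0\in\Omega$ and $e_0\in(0,1)$. The admissible scores that map $\Omega$ continuously into $(0,1)$ and satisfy $e(x_0)=e_0$ have only finitely many restrictions to some neighborhood of $x_0$.

Property (a) rules out every model in which a continuous covariate can have an arbitrarily small effect on the score. Property (b) also applies far from constant scores. It says that the level of the score at one point determines its local shape up to finitely many choices, so there is no room for a slope parameter. Both properties fail in the model of part (i), so each of them characterizes the weights that are not of polynomial type.

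**Corollary 2.** For nonnegative integers $a$ and $b$, the weight $e^a(1-e)^b$ is of polynomial type if and only if $\min(a,b)\ge1$ or $a+b=1$.

The familiar cases are as follows.

| Weight | Target among compliers | $(q_0,q_1)$ | Score model |
|---|---|---|---|
| $e(1-e)$ | overlap-weighted effect | $(s,\,1-s)$ | linear probability |
| $e$ | effect on the treated | $(s,\,1)$ | linear odds |
| $1-e$ | effect on the untreated | $(1,\,s)$ | linear inverse odds |
| $1$ | LATE | none | none |

For the LATE, (2) becomes $(q_0-1)(q_1-1)=1$, which has no nonconstant polynomial solution.

### 4.2 Which links allow a causal interpretation

One might accept any weighted effect that a regression happens to produce. The minimal requirement is level independence (Blandhol et al., 2026; Chen, 2025): adding the same quantity to both potential outcomes should not change the estimand.

A level-independent 2SLS coefficient is always some $\theta_w$. To see this, write the coefficient as $\mathbb E\{Y\rho(D,Z,X)\}$. Invariance under shifts by functions of $(U,X)$ removes the contributions of always-takers and never-takers. It also gives $e\rho(1,1,X)+(1-e)\rho(0,0,X)=0$. The coefficient is therefore $\theta_w$ with $w=e\rho(1,1,X)$.

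**Theorem 3.** Let $G:I\to(0,1)$ be real-analytic on an open interval $I$, let $\alpha\in I$, and let $H=H(X)$ be real-valued with an atomless distribution. Consider the scores $e_t=G(\alpha+tH)$, for those $t$ with $\alpha+tH\in I$ almost surely.

(i) Suppose $G$ is not a rational function, and fix any specification. For all but countably many $t$, it identifies no $\theta_w$ with $w\ne0$ at any design with score $e_t$.

(ii) Suppose $G$ is rational and $H$ is bounded. Then an augmented 2SLS with one fixed vector $B$ identifies a positively weighted LATE for every $t$.

Part (i) covers the logit, probit and complementary log-log links. Under these links no fixed regression has a nonzero level-independent coefficient, apart from countably many slopes along each direction of the index.

## 5 Size of the bias

We now ask how close a regression can come to the LATE. Let $X$ be uniform on $\{-1,1\}^p$, and fix $\sigma>0$ and $\pi_0\in(0,1]$. Let $\mathcal P_p$ consist of the distributions with
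$$\operatorname{logit}e(x)=\alpha+\gamma^\top x,\quad |\alpha|+\|\gamma\|_1\le\sigma,\quad \mathbb P(U=\mathrm c)\ge\pi_0,\quad \max_d\mathbb E\{Y(d)^2\}\le1 .$$
Overlap and IV strength are uniform over this class. Define
$$b(M,p)=\inf_{\phi,\,T}\ \sup_{\mathcal P_p}\ \big|T[Q,\mathbb E\{Y\phi(D,Z,X)\}]-\tau_{\rm c}\big|,$$
where $\phi$ has $M$ components. The infimum covers every 2SLS with at most $M$ instruments, counting the exogenous regressors.

**Theorem 4.** Let $1\le s\le p$ and $\delta_s=\exp(\sigma)\sigma^s/s!$.

(i) If $M\le\frac12\binom ps$, then $b(M,p)\ge(\sigma/s)^s/[\sqrt2\{1+\exp(\sigma)\}]$.

(ii) If $M\ge2\sum_{j<s}\binom pj$ and $\delta_s\le\pi_0/4$, then $b(M,p)\le16\pi_0^{-3/2}\delta_s$. An augmented 2SLS attains this bound.

(iii) If $p=\lceil(\log n)^\kappa\rceil$ with $\kappa>1$, then $b(n,p)=n^{-1/(\kappa-1)+o(1)}$ as $n\to\infty$.

Take $n$ to be the sample size, which bounds the number of usable regressors. The best population bias is $o(n^{-1/2})$ when $\kappa<3$ and of larger order than $n^{-1/2}$ when $\kappa>3$. If $p\ge n^\epsilon$ for a fixed $\epsilon>0$, part (i) with a fixed $s>1/\epsilon$ keeps the bias bounded away from zero.

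For comparison, weighting by a fitted logit score estimates an average effect at the root-$n$ rate with $p$ as large as order $n^{1/2}$, under the tail conditions of Su et al. (2023). Theorem 4 concerns bias only. It makes no claim about the variance of the regression in part (ii).

## 6 Extensions

### 6.1 Connections to OLS

Setting $D=Z$ makes every unit a complier. Theorems 1–4 then apply to OLS and to the average treatment effect under unconfoundedness.

### 6.2 Extension to several treatments

Let $D\in\{0,\ldots,J\}$ be unconfounded given $X$, with positive scores $e_d(x)=\mathbb P(D=d\mid X=x)$. Goldsmith-Pinkham, Hull and Kolesár (2024) show that additive regression mixes the effects of different treatments in this setting. Define a specification $\psi(y,d,x)$ as in Definition 1.

**Proposition 2.** Fix any specification, and call $(e_0,\ldots,e_J)$ admissible if the specification identifies $\mathbb E\{Y(d)-Y(0)\}$ for all $d$ at some design with these scores. Then properties (a) and (b) of Theorem 2(ii) hold, with positive probability vectors in place of numbers in $(0,1)$.

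# Supplementary Material

Section S1 contains the algebraic lemmas, and Section S2 applies them. Besides the Nullstellensatz and the algebraic closedness of the field of complex Puiseux series, we use four classical results.

**(F1)** Let $\mathcal Y$ and $\mathcal T$ be irreducible complex affine varieties. A nowhere-vanishing regular function on $\mathcal Y\times\mathcal T$ is the product of a function on $\mathcal Y$ and a function on $\mathcal T$ (Rosenlicht, 1961; see also Jaffe, 1996).

**(F2)** A linear section of a projective variety of degree $N$ has at most $N$ irreducible components (Fulton, 1998, Example 8.3.1). The Segre embedding of $\mathbb P^{K_0-1}\times\mathbb P^{K_1-1}$ has degree $\binom{K_0+K_1-2}{K_0-1}$.

**(F3)** If $y_0$ lies in the closure of a semianalytic set $E$, there is a real-analytic curve with $y(0)=y_0$ and $y(t)\in E$ for small $t>0$ (Łojasiewicz, 1965).

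**(F4)** The image of a nonconstant polynomial map $\mathbb C\to\mathbb C^2$ is an irreducible algebraic curve, and it has a birational polynomial parametrization. This is the polynomial form of Lüroth's theorem (Schinzel, 2000, Chapter 1).

## S1 Lemmas

### S1.1 Reciprocal functions in fixed spaces

For $\mathcal T\subset\mathbb C^{K_0}\times\mathbb C^{K_1}$, define the algebraic set
$$\mathcal T^*=\{(a,b):(\xi^\top a)(\eta^\top b)=1\text{ for all }(\xi,\eta)\in\mathcal T\}.$$

**Lemma S1.** If $\mathcal T$ is nonempty, then $\mathcal T^*$ has at most $N=\binom{K_0+K_1-2}{K_0-1}$ irreducible components.

*Proof.* Fix $(\xi_0,\eta_0)\in\mathcal T$, and let $\mathcal Y_0=\{(a,b)\in\mathcal T^*:\xi_0^\top a=1\}$. The map $(\lambda,a,b)\mapsto(\lambda a,b/\lambda)$ is an isomorphism from $(\mathbb C\setminus\{0\})\times\mathcal Y_0$ to $\mathcal T^*$. The two sets $\mathcal T^*$ and $\mathcal Y_0$ therefore have equally many components.

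Consider the subset of $\mathbb P^{K_0-1}\times\mathbb P^{K_1-1}$ defined by
$$(\xi^\top a)(\eta^\top b)=(\xi_0^\top a)(\eta_0^\top b)\qquad\text{for all }(\xi,\eta)\in\mathcal T .$$
The equations are bilinear, so this is a linear section of the Segre variety. The map $(a,b)\mapsto([a],[b])$ identifies $\mathcal Y_0$ with its open subset where $(\xi_0^\top a)(\eta_0^\top b)\neq0$. Now apply (F2). ∎

**Lemma S2.** Let $\mathcal L_0,\mathcal L_1$ be spaces of measurable functions of dimensions $K_0,K_1$. Let $\mathcal O$ be a set of positive functions $o$ with $o\in\mathcal L_0$ and $1/o\in\mathcal L_1$. There are at most $N$ strata and at most $N$ members $o_k$ of $\mathcal O$ with the following property. For each $o\in\mathcal O$ there is a $k$ such that $o/o_k$ is constant on every stratum.

*Proof.* Assume $\mathcal O$ is nonempty. Choose bases $a(x)$ and $b(x)$ of the two spaces. Write $o=\xi^\top a$ and $1/o=\eta^\top b$, and let $\mathcal T$ collect the pairs $(\xi,\eta)$ arising from $\mathcal O$.

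Put $\mathcal Y=\mathcal T^*$. Finitely many of its defining equations suffice to define it, so $(a(x),b(x))\in\mathcal Y$ for almost every $x$. In particular $\mathcal Y$ is nonempty. Also $\mathcal T\subset\mathcal Y^*$. By Lemma S1, $\mathcal Y$ has at most $N$ irreducible components $\mathcal Y_j$, and $\mathcal Y^*$ has at most $N$ irreducible components $\mathcal T_k$.

Assign $x$ to $S_j$ if $j$ is the first index with $(a(x),b(x))\in\mathcal Y_j$. These sets are measurable and cover $\mathcal X$ up to a null set. For each $\mathcal T_k$ that meets $\mathcal T$, choose $o_k\in\mathcal O$ with coefficients $(\xi_k,\eta_k)\in\mathcal T_k$.

On $\mathcal Y_j\times\mathcal T_k$, the polynomial $\xi^\top a$ has inverse $\eta^\top b$. By (F1), it equals $f(a,b)\tilde f(\xi,\eta)$ there, with nowhere-vanishing factors. If $o$ has coefficients $(\xi,\eta)\in\mathcal T_k$, then on $S_j$
$$o/o_k=\tilde f(\xi,\eta)/\tilde f(\xi_k,\eta_k),$$
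which does not depend on $x$. ∎

### S1.2 Polynomial curves

The next lemma extracts a polynomial curve from an infinite family of maps that agree at one point. The idea of rescaling such a family comes from Brody's (1978) reparametrization and Mori's (1979) bend-and-break argument.

**Lemma S3.** Let $F$ be analytic near $c\in\mathbb C^k$, with $F(c)=0$. Let $\Sigma\subset\mathbb C^m$ and $y_0\in\mathbb C^m$, and let $\mathcal A$ be a set of $k\times m$ matrices with $Ay_0=c$. Suppose that for each $A\in\mathcal A$ we have $F(Ay)=0$ for all $y\in\Sigma$ sufficiently close to $y_0$. Then at least one of the following holds.

1. For some neighborhood $\mathcal N$ of $y_0$, the members of $\mathcal A$ have finitely many restrictions to $\Sigma\cap\mathcal N$.
2. There is a nonconstant polynomial map $P:\mathbb C\to\mathbb C^k$ with $P(0)=c$ and $F\{P(\zeta)\}=0$ near $\zeta=0$.

*Proof.* **Step 1: choose an arc.** The ring of analytic germs at $y_0$ is Noetherian. Hence finitely many of the germs $y\mapsto F(Ay)$ generate the ideal generated by all of them. Let $\mathcal S$ be the common zero set of these generators near $y_0$. Then $\mathcal S$ contains $\Sigma$ near $y_0$, and every $F(A\,\cdot)$ vanishes on $\mathcal S$ near $y_0$.

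Call a convergent series $y(t)=y_0+\sum_{j\ge1}y_jt^j$ an *arc* if $y(t)\in\mathcal S$ for small $t>0$. Let $L$ be the complex span of $y_0$ and all coefficients of all arcs. Every arc lies in $L$, so by (F3), $y_0$ is not in the closure of $\mathcal S\setminus L$. Thus $\Sigma\cap\mathcal N\subset L$ for some neighborhood $\mathcal N$.

If $\mathcal A$ has finitely many restrictions to $L$, the first alternative holds. Suppose it has infinitely many. Since $L$ is spanned by $y_0$ and finitely many arc coefficients, there are an arc and an index $j_0\ge1$ such that some coordinate $\ell(A)$ of $Ay_{j_0}$ takes infinitely many values on $\mathcal A$.

**Step 2: pass to a point at infinity.** Expand $F$ about $c$. For every $A\in\mathcal A$,
$$F\Big(c+\sum_{j\ge1}t^jAy_j\Big)=0 \tag{S1}$$
as a power series in $t$. The coefficient of each power of $t$ is a polynomial in the entries of $A$. It therefore belongs to the ideal $\mathcal I$ of polynomials that vanish on $\mathcal A$.

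No nonzero polynomial in $\ell$ lies in $\mathcal I$. Inverting all such polynomials in $\mathbb C[A]/\mathcal I$ gives a nonzero finitely generated algebra over $\mathbb C(\ell)$. Let $\mathbb K$ be the algebraically closed field of Puiseux series in $1/z$. By the Nullstellensatz, the algebra has a homomorphism to $\mathbb K$ that fixes $\mathbb C$ and sends $\ell$ to $z$. We obtain a matrix $A_*$ over $\mathbb K$ that satisfies (S1) and has $\ell(A_*)=z$.

**Step 3: rescale.** Let $\deg$ denote the largest exponent of $z$ in a vector or matrix over $\mathbb K$. Put $f_j=A_*y_j$. Then $\deg f_j\le\deg A_*$ for all $j$, and $\deg f_{j_0}\ge1$. Hence
$$\kappa=\max_{j\ge1}\ (\deg f_j)/j$$
is attained and is a positive rational number.

Substitute $t=\zeta z^{-\kappa}$ in (S1) for $A_*$. The coefficients $z^{-j\kappa}f_j$ have degree at most zero. The degree is zero for at least one $j$ and negative for all large $j$. On series of degree at most zero, taking the constant term is a $\mathbb C$-algebra homomorphism. Applying it gives
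$$F\Big(c+\sum_{j\ge1}p_j\zeta^j\Big)=0,$$
where $p_j\in\mathbb C^k$ is the constant term of $z^{-j\kappa}f_j$. At least one and only finitely many of the $p_j$ are nonzero. This is the second alternative. ∎

For a real-analytic $\omega>0$, define on the positive quadrant
$$F_\omega(u_0,u_1)=\frac{u_0u_1}{u_0+u_1}-\omega\Big(\frac{u_0}{u_0+u_1}\Big).$$
Its zero set is the curve
$$C_\omega=\Big\{\Big(\frac{\omega(e)}{1-e},\frac{\omega(e)}{e}\Big):0<e<1\Big\}.$$
The function $F_\omega$ extends holomorphically near each point of $C_\omega$.

**Lemma S4.** Suppose a nonconstant complex polynomial map $P=(P_0,P_1)$ satisfies $P(0)\in C_\omega$ and $F_\omega\{P(\zeta)\}=0$ near zero. Then $\omega$ is of polynomial type.

*Proof.* Put $e(\zeta)=P_0/(P_0+P_1)$. Near zero, $P=(\omega(e)/(1-e),\,\omega(e)/e)$. Hence $e(\zeta)$ is nonconstant and is an open map. Its image contains a real interval, so $\Gamma=P(\mathbb C)$ contains uncountably many points of $C_\omega$. An irreducible curve with infinitely many real points equals its complex conjugate.

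By (F4), replace $P$ with a birational polynomial parametrization of $\Gamma$. Conjugating its coefficients gives another such parametrization $\bar P$. Thus $\bar P=P\circ m$ for a Möbius map $m$. Both parametrizations are polynomial, so $m$ fixes infinity and is affine.

All but finitely many points of $\Gamma$ have a single preimage. If $P(\zeta)$ is such a point and is real, then
$$P(\zeta)=\bar P(\bar\zeta)=P\{m(\bar\zeta)\},$$
so $\zeta=m(\bar\zeta)$. The solutions of this equation form a proper real affine subspace of $\mathbb C$. There are infinitely many, so they form a line. An affine change of parameter makes this line $\mathbb R$.

Now $P(s)\in C_\omega$ for uncountably many real $s$. In particular $P$ has real coefficients. The set where $P_0$ and $P_1$ are both positive is a finite union of open intervals. On one of them, say $J$, the analytic function $F_\omega\circ P$ has uncountably many zeros and so vanishes identically. This is (2) with $q_z=P_z$. If $G$ were constant on $J$, then $P$ would be constant too. ∎

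## S2 Proofs of the results in the main paper

### S2.1 Proof of Proposition 1

*Part (i).* For measurable $h_0,h_1$ bounded by $1/2$, take binary potential outcomes with
$$\mathbb P\{Y(d)=1\mid U,X\}=\tfrac12+h_d(X)1(U=\mathrm c).$$
For binary $Y$ we have $\psi=\psi(0,D,Z,X)+Y\phi(D,Z,X)$, and compliers have $D=Z$. Therefore
$$\mathbb E\psi=\text{constant}+\mathbb E\big[\pi\{e\,h_1\phi(1,1,X)+(1-e)h_0\phi(0,0,X)\}\big],$$
$$\theta_w=\mathbb E\{\pi w(h_1-h_0)\}.$$
Apart from the constant, both are linear in $(h_0,h_1)$. By identification and scaling, the second functional vanishes at every bounded pair at which the $M$ components of the first vanish. It is therefore a linear combination of those components, with coefficient vector $\lambda$, say. Since $h_0,h_1$ are arbitrary and $\pi>0$,
$$w=e\,\lambda^\top\phi(1,1,X),\qquad -w=(1-e)\lambda^\top\phi(0,0,X).$$

*Part (ii).* The instruments form a basis of the span of $(B,ZB)$. By hypothesis, this span contains the components of
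$$h=wV\{Z/e-(1-Z)/(1-e)\}.$$
Since $\mathbb E(h\mid X)=0$, we have $\mathbb E(hB^\top)=0$. Also $\mathbb E(hZ\tilde W^\top)=\mathbb E(wV\tilde W^\top)=0$. Assumption 1 gives
$$\mathbb E(hDV^\top)=\mathbb E(w\pi VV^\top),\qquad \mathbb E(hY)=\mathbb E\{wV\tau1(U=\mathrm c)\}. \tag{S2}$$
The first matrix is invertible, so the components of $h$ are linearly independent. They are orthogonal to $(B,Z\tilde W)$, so $(h,B,Z\tilde W)$ is another basis of the instrument space. In this basis, the cross-moment matrix of instruments and regressors is block triangular with invertible diagonal blocks. The moment equations for $h$, together with (S2), give the stated coefficient. ∎

### S2.2 Proofs of the results in Section 3

**Proof of Theorem 1.** *Part (i).* We have $\tau_{\rm c}=\mathbb E(V\mid U=\mathrm c)^\top\beta_{\rm c}$, and the design determines both $\mathbb E(V\mid U=\mathrm c)$ and $\mathbb P(U=\mathrm c)$. Identification of either target therefore implies identification of $\theta_w$ with $w=1$. By Proposition 1(i), the odds $o=e/(1-e)$ satisfy
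$$o=\frac1{1-e}-1\in\mathcal L_0,\qquad \frac1o=\frac1e-1\in\mathcal L_1 .$$
Apply Lemma S2 and put $g_k=\log o_k$.

*Part (ii).* Extend $V$ to a basis $B$ of the span of the functions $V1(X\in S_j)$ and $V1(X\in S_j)\exp(\pm g_k)$. Under (1), both $V/e$ and $V/(1-e)$ are linear in $B$. Apply Proposition 1(ii) with $w=1$.

*Part (iii).* Given two spaces that contain the constants, with bases $a$ and $b$, take $\psi=\{Y(1-Z)a(X),\,YZb(X)\}$. Then $\mathcal L_0$ and $\mathcal L_1$ are the given spaces. Every score with $o\in\mathcal L_0$ and $1/o\in\mathcal L_1$ is admissible, because
$$\mathbb P(U=\mathrm c)\,\tau_{\rm c}=\mathbb E\{YZ/e-Y(1-Z)/(1-e)\}.$$
Let $A$ range over the $N$ subsets of $\{1,\ldots,K_0+K_1-2\}$ of size $K_0-1$, and put $R_A(x)=\prod_{i\in A}(x+i)$.

For the offsets, let $X$ be uniform on $[0,1]$ and fix one subset $A_0$. Let $\mathcal L_0$ consist of the polynomials of degree below $K_0$ divided by $R_{A_0}$. Let $\mathcal L_1$ consist of the polynomials of degree below $K_1$ divided by $R_{A_0^c}$. Each $o_A=R_A/R_{A_0}$ is admissible, since $1/o_A=R_{A^c}/R_{A_0^c}$. The ratio of two different $o_A$ is not constant on any set of positive measure. Hence $N$ offsets are needed.

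For the strata, let $X$ be uniform over the subsets $A$. Let $\mathcal L_0$ and $\mathcal L_1$ be spanned by the coefficients of $R_A$ and $R_{A^c}$, viewed as functions of $A$. These spaces contain the constants and have dimensions at most $K_0$ and $K_1$. For every $t\in[0,1]$, the odds $o_t(A)=R_A(t)$ are admissible, because $R_A(t)R_{A^c}(t)$ does not depend on $A$.

In any representation (1), infinitely many $t$ share an offset. If $A\ne A'$ shared a stratum, the nonconstant rational function $R_A/R_{A'}$ would take one value at all those $t$. This is impossible, so $N$ strata are needed. ∎

**Proof of Corollary 1.** If two analytic scores share an offset, their log-odds differ by a constant on a set of positive Lebesgue measure. By analyticity they differ by that constant on all of $\Omega$. This proves the first claim and the claim for the logit model.

For linear scores with $e_1$ nonconstant, sharing an offset gives a polynomial identity $e_1(1-e_2)=c\,e_2(1-e_1)$ with $c>0$. The irreducible polynomial $e_1$ does not divide $1-e_1$, so $e_2=\lambda e_1$ for a constant $\lambda$. Then $1-\lambda e_1=c\lambda(1-e_1)$, which forces $\lambda=1$. ∎

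### S2.3 Proofs of the results in Section 4

Let $\mathcal L=\mathcal L_0+\mathcal L_1$. Choose a basis $a(x)\in\mathbb R^r$ of $\mathcal L$ from among the constant and the functions $\phi_m(z,z,\cdot)$.

**Proof of Theorem 2.** For part (i), $\omega(e)/e=q_1(\alpha+\gamma^\top X)$ and $\omega(e)/(1-e)=q_0(\alpha+\gamma^\top X)$ are linear in $B$. Apply Proposition 1(ii).

For part (ii), Proposition 1(i) assigns to each admissible score a unique $2\times r$ matrix $C$ with
$$Ca(x)=\Big(\frac{\omega\{e(x)\}}{1-e(x)},\ \frac{\omega\{e(x)\}}{e(x)}\Big)^\top\in C_\omega \tag{S3}$$
almost everywhere. The vector $Ca(x)$ determines $e(x)$. By Lemma S4, the second alternative of Lemma S3 cannot occur for $F=F_\omega$ at any point of $C_\omega$.

*Property (a).* Suppose admissible scores $e_n$ converge in probability to a constant $e_0\in(0,1)$. Let $c$ be the corresponding point of $C_\omega$. Then $C_na\to c$ in probability. In a finite-dimensional space, convergence in probability is equivalent to convergence of the coefficients. Hence $C_n\to C_\infty$, where $C_\infty a=c$.

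Let $\mathcal X'$ be a set of full measure on which this identity holds and (S3) holds for every $n$. Apply Lemma S3 with
$$\Sigma=\{C_n:n\ge1\},\qquad y_0=C_\infty,\qquad \mathcal A=\{C\mapsto Ca(x):x\in\mathcal X'\}.$$
The first alternative must hold. For large $n$, it says that $C_na(x)$ takes finitely many values as $x$ ranges over $\mathcal X'$. So does $e_n$.

*Property (b).* By continuity and full support, (S3) holds everywhere on $\Omega$ for the scores in question. Apply Lemma S3 with $\Sigma=a(\Omega)$, with $y_0=a(x_0)$, and with $\mathcal A$ the set of matrices of those scores. All of these matrices send $y_0$ to the point of $C_\omega$ that corresponds to $e_0$. The first alternative gives finitely many restrictions to $\{x\in\Omega:a(x)\in\mathcal N\}$, which is a neighborhood of $x_0$. ∎

**Proof of Corollary 2.** If $a,b\ge1$, take $q_0=s^a(1-s)^{b-1}$ and $q_1=s^{a-1}(1-s)^b$. The table in Section 4.1 covers $a+b=1$, and the sentence after it excludes $a=b=0$.

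By symmetry, it remains to exclude $b=0$ with $a\ge2$. In that case $q_1=G^{a-1}$ would be a polynomial, so the nonconstant rational function $G$ would be one too. Then $G=1$ at some complex point, and $q_0=G^a/(1-G)$ would have a pole there. ∎

**Proof of Theorem 3.** *Part (i).* Call $t$ exceptional if some $\theta_w$ with $w\neq0$ is identified at a design with score $e_t$. By Proposition 1(i), the functions $f=w/\{e_t(1-e_t)\}$ and $g=w/(1-e_t)$ then belong to $\mathcal L$. They satisfy $f\ne0$ and $e_tf=g$. We show that uncountably many exceptional $t$ force $G$ to be rational.

**Step 1: obtain a power series solution.** Choose $R$ so large that the components of $a$ are linearly independent on $E=\{|H|\le R,\ \|a\|\le R\}$. Let $\Gamma(t)$ be the Gram matrix of the $2r$ functions $(e_ta,\,a)$ in $L^2(E,\mu)$.

The allowed values of $t$ form an interval containing zero. Since $H$ is bounded on $E$, the matrix $\Gamma(t)$ is real-analytic on an open interval that contains zero and the interior of the allowed interval. Its determinant vanishes at the exceptional $t$ there, and hence vanishes identically.

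Convergent power series form an integral domain, so $\Gamma(t)$ has a nonzero null vector whose entries are convergent power series at $t=0$. This gives
$$G(\alpha+tH)\sum_{k\ge0}t^kf_k=\sum_{k\ge0}t^kg_k\quad\text{on }E,\qquad f_k,g_k\in\mathcal L .$$
Some $f_k$ is nonzero, since otherwise all the $g_k$ would vanish as well. Write $G(\alpha+s)=\sum_jc_js^j$. Comparing coefficients gives
$$g_k=\sum_{j\le k}c_jH^jf_{k-j}\quad\text{on }E. \tag{S4}$$

**Step 2: replace the regressors by polynomials.** Since $H$ is atomless, a nonzero polynomial in $H$ is nonzero almost everywhere. The measurable functions on $E$ therefore form a vector space over the field $\mathbb R(h)$ of rational functions, with $h$ acting as multiplication by $H$.

Choose an $\mathbb R(h)$-linear functional $\Lambda$ on the span of $\mathcal L$ such that $\Lambda(f_k)\neq0$ for some $k$. After clearing denominators, $\Lambda$ maps $\mathcal L$ into the polynomials of degree at most some integer $d$. Applying $\Lambda$ to (S4) gives the formal identity
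$$\sum_kt^k\Lambda(g_k)(h)=G(\alpha+th)\sum_kt^k\Lambda(f_k)(h).$$

Multiplication by a series in $th$ preserves the difference $k-j$ of the exponents in a monomial $t^kh^j$. Choose a value of this difference that occurs in the last sum, and retain only the monomials with that difference. The result is
$$P_1(s)=G(\alpha+s)P_2(s)$$
for polynomials $P_1,P_2$ of degree at most $d$, with $P_2\ne0$. Thus $G$ is rational near $\alpha$, and by analyticity it is rational on $I$.

*Part (ii).* Write $G=q_0/(q_0+q_1)$ in lowest terms, with the denominator positive on $I$. Then $q_0$ and $q_1$ are positive on $I$. Let $w$ be $q_0q_1/(q_0+q_1)$ evaluated at $\alpha+tH$. Apply Proposition 1(ii) with $V=1$ and with $B$ consisting of the powers of $H$ up to $\max(\deg q_0,\deg q_1)$. ∎

### S2.4 Proof of Theorem 4

*Part (i).* We use the standard orthogonality bound for approximation by a fixed subspace, as in Barron (1993). Distances are in $L^2(\mu)$.

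Fix $\phi$, and let $\mathcal M$ be the span of the functions $\phi_m(1,1,\cdot)$. For $A\subset\{1,\ldots,p\}$ with $|A|=s$, put $\chi_A(x)=\prod_{j\in A}x_j$. These functions are orthonormal. Let $\Pi$ be the orthogonal projection onto their span.

The squared norms of the projections of the $\chi_A$ onto $\Pi\mathcal M$ sum to $\dim\Pi\mathcal M\le M$. Hence some $A$ has $\operatorname{dist}(\chi_A,\Pi\mathcal M)^2\ge1/2$. For this $A$, take $D=Z$ and $\operatorname{logit}e(x)=-(\sigma/s)\sum_{j\in A}x_j$. Then
$$\frac1{e(x)}=1+\prod_{j\in A}\{\cosh(\sigma/s)+x_j\sinh(\sigma/s)\},\qquad \Pi(1/e)=\{\sinh(\sigma/s)\}^s\chi_A .$$
Since $e\ge1/\{1+\exp(\sigma)\}$ and $\sinh u\ge u$ for $u\ge0$,
$$\rho:=\operatorname{dist}(1,e\mathcal M)\ge\frac{\operatorname{dist}(1/e,\mathcal M)}{1+\exp(\sigma)}\ge\frac{(\sigma/s)^s}{\sqrt2\{1+\exp(\sigma)\}} .$$

Let $h$ be the residual from projecting the constant $1$ onto $e\mathcal M$, scaled to have unit norm. Consider the two outcome models with $Y(0)=0$ and $Y(1)=\pm h(X)$. Both belong to $\mathcal P_p$, they share the design, and both have $\mathbb E(Y\phi)=0$. Their LATEs are $\pm\rho$. Every estimand errs by at least $\rho$ under one of them.

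*Part (ii).* Use the augmented 2SLS with $V=w=1$ and $B=(\chi_A:|A|<s)$. For a random variable $R$, let $m_z(X)=\mathbb E(R\mid Z=z,X)$. Let $f_z(X)$ be the linear projection of $R$ on $B$ given $Z=z$. The coefficient on $Z$ in the projection of $R$ on the instruments is $\Delta(R)=\mathbb E(f_1-f_0)$. By indirect least squares, the coefficient on $D$ in the 2SLS is $\Delta(Y)/\Delta(D)$.

We have $1/e=1+\exp(-\alpha-\gamma^\top X)$. Taylor expansion to degree $s-1$ gives a function $u$, linear in $B$, with $|1/e-u|\le\delta_s$. The normal equations give $\mathbb E\{e(m_1-f_1)u\}=0$. Therefore
$$|\mathbb E(m_1-f_1)|=\big|\mathbb E\{e(m_1-f_1)(1/e-u)\}\big|\le\delta_s[\mathbb E\{e(m_1-f_1)^2\}]^{1/2}\le\delta_s\|R\|_2 .$$
The same bound holds for $z=0$, so
$$|\Delta(R)-\mathbb E(m_1-m_0)|\le2\delta_s\|R\|_2 .$$

For $R=D$, this yields $\Delta(D)\ge\pi_0-2\delta_s\ge\pi_0/2$. For $R=Y-\tau_{\rm c}D$, we have $\mathbb E(m_1-m_0)=0$. Moreover $\|Y\|_2\le\sqrt2$ and $|\tau_{\rm c}|\le2\pi_0^{-1/2}$, so $\|R\|_2\le4\pi_0^{-1/2}$. The absolute bias is thus
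$$|\Delta(Y-\tau_{\rm c}D)|/\Delta(D)\le16\pi_0^{-3/2}\delta_s .$$

*Part (iii).* Take $s=\lceil c\log n/\log\log n\rceil$ for a constant $c>0$. We have
$$(p/s)^s\le\binom ps\le\sum_{j\le s}\binom pj\le(3p/s)^s,$$
and each of these quantities is $n^{c(\kappa-1)+o(1)}$. Both $(\sigma/s)^s$ and $\delta_s$ are $n^{-c+o(1)}$. With $M=n$ and $n$ large, part (i) applies for every $c>1/(\kappa-1)$, and part (ii) applies for every $c<1/(\kappa-1)$. Let $c$ tend to $1/(\kappa-1)$. ∎

### S2.5 Proof of Proposition 2

Put $\phi(d,x)=\psi(1,d,x)-\psi(0,d,x)$, and let $\mathcal L$ be the span of the constant and all the functions $\phi_m(d,\cdot)$. Take binary outcomes with $\mathbb P\{Y(d)=1\mid X\}=1/2+h_d(X)$. The argument for Proposition 1(i), applied to each contrast, gives $1/e_d\in\mathcal L$ for every $d$.

The vector $u=(1/e_0,\ldots,1/e_J)$ satisfies
$$F(u):=\sum_d1/u_d-1=0 .$$
The proof of Theorem 2(ii) applies with this $F$ once we exclude the second alternative of Lemma S3 at points $c$ with positive coordinates.

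Suppose a polynomial map $P$ has $P(0)=c$ and $\sum_d1/P_d(\zeta)=1$ near zero. The identity then holds between rational functions. Letting $\zeta\to\infty$ shows that $1/c_d$, summed over the indices with $P_d$ constant, equals one. The sum over all indices also equals one, and every term is positive. Hence every $P_d$ is constant. ∎
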